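\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{obs}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PN}{\mathcal{P}_N}
\newcommand{\J}{\mathcal{J}}
\newcommand{\mun}{\mu_{\rm norm}}

\begin{document}

\title[The asymptotic constant in Bombieri's inequality]{The asymptotic constant in Bombieri's inequality, spherical caps and well conditioned polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K_N\sqrt{e^N/(N+1)}$ be the best constant in the Bombieri inequality for a product of $N$ linear factors. Etayo proved that $K_N\le 1$ and asked whether $K_N$ converges. We prove that it does, that the limit lies between $0.91842$ and $0.91893$, and that $K_N<0.91893$ for all $N$. The upper bound follows from a comparison, for all convex means, between the logarithmic potential of $N$ spherical points and that of one point in a cap. We also show that the extremal polynomials have condition number at most $\sqrt N$, while every polynomial of degree $N$ has condition number above $0.514\sqrt N$. The exact value of the limit is left open.
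\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Inequalities of polynomials}

\subsubsection{Bombieri--Weyl norm}
For $P(x)=\sum_{i=0}^Na_ix^i$ of degree $N$ with complex coefficients, put
\[
\|P\|^2=\sum_{i=0}^N\binom Ni^{-1}|a_i|^2 .
\]
Bombieri's inequality \cite{BBEM} says that $\|P\|\,\|Q\|\le\binom{m+n}{m}^{1/2}\|PQ\|$ for polynomials of degrees $m$ and $n$. Iterating it over $N$ linear factors gives the constant $\sqrt{N!}$, which is far too large.

\subsubsection{The product of linear factors}
Let $K_N$ be the least number such that, for all $z_1,\dots,z_N\in\C$,
\begin{equation}\label{KN}
\prod_{j=1}^N\|x-z_j\|\le K_N\sqrt{\frac{e^N}{N+1}}\;\Big\|\prod_{j=1}^N(x-z_j)\Big\| .
\end{equation}
Etayo \cite[Theorem 1.6]{E} proved that $K_N\le1$ and that $K_N$ stays away from zero. She also raised the following question.

\begin{prob}[{\cite[Problem 5.1]{E}}]\label{prob}
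Does the sequence $K_N$ converge?
\end{prob}

Beltr\'an and Lizarte \cite{BL1} obtained $\limsup K_N\ge0.08$. The integral behind $K_N$ was extended to other exponents and surfaces in \cite{EHO}, in connection with Hedenmalm's geometric zero packing \cite{H}. Hedenmalm and Xie \cite{HX1,HX2} study its boundedness and its minimizers on compact Riemann surfaces. To our knowledge, Problem \ref{prob} has remained open and no explicit bound below $1$ was known for $\limsup K_N$.

\subsection{The condition number}
The Shub--Smale condition number \cite{SS} of $P$ at a root $z$ is
\begin{equation}\label{mu}
\mun(P,z)=\frac{\sqrt N\,\|P\|\,(1+|z|^2)^{N/2-1}}{|P'(z)|},
\end{equation}
and $\mun(P)$ is the maximum over the roots. Its least value $\alpha_N$ in degree $N$ has order $\sqrt N$ by \cite{BEMO}. From \cite{E,BL1},
\[
\tfrac12e^{C_{\log}}\le\liminf_{N\to\infty}\frac{\alpha_N}{\sqrt N}\le 5.647\ldots
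\]
Here $C_{\log}$ is the coefficient of $N$ in the minimal logarithmic energy on the sphere \cite{BS}. It was determined in \cite{OAI}, and the left side equals $0.4729\ldots$

\subsection{Notation}\label{notation}
We identify $\C\cup\{\infty\}$ with the unit sphere $\Sp$ by stereographic projection from the North pole. The area measure of $\C$ is $dA$, and $d\sigma=\pi^{-1}(1+|z|^2)^{-2}dA$ is the uniform probability measure on $\Sp$. The letter $C$ stands for positive absolute constants.

Let $\PN$ be the space of polynomials of degree at most $N$. We count missing roots as roots at $\infty$. For a function $g$ on $\C$, put $|g|_N=|g(z)|(1+|z|^2)^{-N/2}$. Then $\|P\|^2=(N+1)\int|P|_N^2\,d\sigma$. For $|a|^2+|b|^2=1$, the map
\begin{equation}\label{rot}
g\longmapsto(\bar bz+\bar a)^N\,g\Big(\frac{az-b}{\bar bz+\bar a}\Big)
\end{equation}
preserves $\PN$ and composes $|g|_N$ with a rotation of $\Sp$. Every rotation arises in this way.

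The \emph{potential} of $x_1,\dots,x_N\in\Sp$ is
\[
U(p)=N+\sum_{j=1}^N\log\frac{|p-x_j|^2}{4},\qquad\text{so that}\quad\int_{\Sp}U\,d\sigma=0 .
\]
If $x_j$ corresponds to $z_j$ and $P=\prod(x-z_j)$, then $|P|_N^2=e^{U-N}\prod\|x-z_j\|^2$. This gives the formula of \cite[Theorem 4.2]{E} in the form
\begin{equation}\label{quot}
\frac{\|P\|^2}{\prod_j\|x-z_j\|^2}=\frac{N+1}{e^N}\int_{\Sp}e^U d\sigma,
\qquad
K_N^{-2}=\min_{x_1,\dots,x_N}\int_{\Sp}e^Ud\sigma .
\end{equation}
The minimum exists by compactness. After a rotation it is attained with all roots finite.

Finally, let $\Psi(t)=t-1-\log t\ge0$ and $\J(P)=\int\Psi(|P|_N^2)\,d\sigma$. A nonzero $P\in\PN$ has $|P|_N^2=c\,e^U$ for some $c>0$, and then $\J(P)=c\int e^Ud\sigma-1-\log c$. The best choice of $c$ makes $\int|P|_N^2d\sigma=1$, and we obtain
\begin{equation}\label{beta}
\beta_N:=-2\log K_N=\min_{P\in\PN}\J(P).
\end{equation}

\subsection{Main results}
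Two constants appear, one attached to the triangular lattice and one to the disk:
\[
A_\triangle=\frac{3^{1/4}\,\Gamma(1/3)^{3/2}}{2\pi}=0.91842\ldots,
\qquad
A_\circ=\frac{e^{-3/4}}{\sqrt{1-2/e}}=0.91892\ldots
\]
We also write $\lambda_N=1-2(1-1/N)^N$, so that $\lambda_N>1-2/e$, and we use the convention $0^0=1$.

Our first result improves Etayo's inequality in every degree.

\begin{thm}\label{main1}
For all $N\ge1$ and $z_1,\dots,z_N\in\C$,
\[
\prod_{j=1}^N\|x-z_j\|\le M_N\Big\|\prod_{j=1}^N(x-z_j)\Big\|,
\qquad
M_N=\Big[N\lambda_N\Big(1-\frac1N\Big)^{(N-1)^2}\Big]^{-1/2}.
\]
Moreover $M_N<A_\circ\sqrt{e^N/(N+1)}$. In particular $K_N<A_\circ$ for every $N$.
\end{thm}

The constant $M_N$ is optimal for $N=1,2$. For $N=3,4$ it equals $2.035\ldots$ and $3.011\ldots$, whereas the equilateral triangle and the regular tetrahedron give the quotients $2$ and $3$.

Our second result solves Problem \ref{prob}. It also shows that $A_\circ$ exceeds the optimal constant by less than $0.06\%$.

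\begin{thm}\label{main2}
There is a constant $A$ such that $K_N=A+O(N^{-1/13})$, and
\[
A_\triangle\le A\le A_\circ .
\]
\end{thm}

We expect that $A=A_\triangle$, but we do not prove it; see Section \ref{open}.

Well conditioned polynomials attain \eqref{KN} up to a constant factor \cite{E}. Our third result includes a statement in the opposite direction.

\begin{thm}\label{main3}
Let $P=\prod_{j=1}^N(x-z_j)$.
\begin{enumerate}
\item We always have $\frac1N\sum_j\mun(P,z_j)^2\ge N\lambda_N$.
\item If $P$ gives equality in \eqref{KN}, then its roots are simple and $\mun(P)\le\sqrt N$.
\end{enumerate}
Hence $0.514\sqrt N<\sqrt{(1-2/e)N}<\alpha_N\le\sqrt N$ for every $N$.
\end{thm}

Theorem \ref{main1} and the first part of Theorem \ref{main3} come from one comparison principle. For $0<s\le1$ put
\[
\begin{gathered}
v_N(s)=\log s+(N-1)\log\Big(1-\frac sN\Big)+\log\gamma_N,\\
\gamma_N=e^N\Big(1-\frac1N\Big)^{(N-1)^2},
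\end{gathered}
\]
where $v_1(s)=1+\log s$. Direct calculation gives
\begin{equation}\label{vN}
s\Big(1-\frac sN\Big)v_N'(s)=1-s,\qquad
\int_0^1v_N\,ds=0,\qquad
\int_0^1e^{v_N}ds=\frac{N\gamma_N\lambda_N}{N+1}.
\end{equation}
This is the potential that would be seen around each point if $N$ equal caps could tile the sphere.

\begin{thm}\label{main4}
For all $x_1,\dots,x_N\in\Sp$ and every convex function $\Phi:\mathbb R\to\mathbb R$,
\[
\int_{\Sp}\Phi(U)\,d\sigma\ge\int_0^1\Phi(v_N(s))\,ds .
\]
Equality holds for one point and for two antipodal points.
\end{thm}

Comparison with disks of equal area goes back, for the Coulomb energy, to Lieb and Narnhofer \cite{LN}; see \cite{BL2} for the sphere. Voronoi cells, in the tradition of Fejes T\'oth, are used for that energy in \cite{M,OAI}. Those arguments concern a quadratic energy. The step that lets us treat an arbitrary $\Phi$ is Lemma \ref{transfer}.

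\subsection{Organization}
Section \ref{sec2} proves Theorems \ref{main4} and \ref{main1}. Section \ref{sec3} deals with the condition number, and Section \ref{sec4} proves Theorem \ref{main2}. Section \ref{open} describes what remains open. Three auxiliary lemmas are collected in Section \ref{aux}.

\section{The logarithmic potential and spherical caps}\label{sec2}

\subsection{Polar coordinates in the Voronoi cells}
Let $N\ge2$, let the points $x_j$ be distinct, and write $v=v_N$. Put
\[
s(p)=\frac N4\min_j|p-x_j|^2,\qquad a(s)=s\Big(1-\frac sN\Big).
\]
A \emph{ray} is a geodesic that starts at some $x_j$ and is stopped at the boundary of the Voronoi cell of $x_j$. We parametrize it by $s\in[0,L]$, where $L$ depends on the ray, and we set $\ell=\min(L,1)$. Let $\E$ denote the average over all rays, with the index $j$ and the initial direction uniformly distributed.

Each cell is star-shaped about its point, and the cap $\{|p-x_j|^2\le4t\}$ has measure $t$. Therefore
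\begin{equation}\label{polar}
\int_{\Sp}G\,d\sigma=\E\int_0^LG\,ds,\qquad\text{and in particular}\quad\E L=1 .
\end{equation}
Since $|\nabla s|^2=Na(s)$, we have almost everywhere
\begin{equation}\label{grad}
\tfrac1N\,\nabla G\cdot\nabla\big(g(s)\big)=a(s)\,g'(s)\,\partial_sG .
\end{equation}
With respect to surface area, $\Delta U=4\pi\sum_j\delta_{x_j}-N$. Also $\nabla U$ is integrable. So every Lipschitz function $G$ on $\Sp$ satisfies
\begin{equation}\label{weak}
\frac1N\int_{\Sp}\nabla U\cdot\nabla G\,d\sigma=\int_{\Sp}G\,d\sigma-\frac1N\sum_jG(x_j).
\end{equation}

The first lemma says that, on average, $U$ grows along the rays at least as fast as $v$.

\begin{lem}\label{flux}
Let $\psi$ be continuous on $[0,1]$ with $0\le\psi(s)\le s$. Then
\[
\E\int_0^\ell\psi\,\partial_sU\,ds\ge\int_0^1\psi\,v'\,ds .
\]
\end{lem}

\begin{proof}
The function $g(s)=\int_0^{\min(s,1)}\psi(r)a(r)^{-1}dr$ is Lipschitz and $g(0)=0$. Apply \eqref{weak} to $G=g(s(p))$. By \eqref{polar} and \eqref{grad},
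\[
\E\int_0^\ell\psi\,\partial_sU\,ds=\E\int_0^Lg(s)\,ds=\int_0^1\frac{\psi(r)}{a(r)}\,\E(L-r)_+\,dr .
\]
Now $\E(L-r)_+\ge\E L-r=1-r$, and $1-r=a(r)v'(r)$ by \eqref{vN}.
\end{proof}

A ray with $L<1$ stops too early. The second lemma shows that the rays with $L>1$ make up for this. We write $U(\ell)$ for the value of $U$ at the point $s=\ell$ of a ray.

\begin{lem}\label{transfer}
For every $c\in\mathbb R$,
\[
\E\int_\ell^L(U-c)_+\,ds\ge\E\big[(1-\ell)\,(U(\ell)-c)_+\big].
\]
\end{lem}

\begin{proof}
Let $V(p)=v(\min(s(p),1))$. The logarithmic singularities of $U$ and $V$ cancel, so $w=U-V$ is Lipschitz on $\Sp$. Put $G=(w+v(1)-c)_+$. By \eqref{polar}, \eqref{grad} and \eqref{vN},
\begin{align*}
\frac1N\int_{\Sp}\nabla V\cdot\nabla G\,d\sigma&=\E\int_0^\ell(1-s)\,\partial_sG\,ds\\
&=\E\Big[(1-\ell)G(\ell)+\int_0^\ell G\,ds\Big]-\frac1N\sum_jG(x_j).
\end{align*}
Subtract this from \eqref{weak}. Since $\nabla w\cdot\nabla G=|\nabla G|^2$ almost everywhere,
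\[
0\le\frac1N\int_{\Sp}\nabla w\cdot\nabla G\,d\sigma=\E\Big[\int_\ell^LG\,ds-(1-\ell)G(\ell)\Big].
\]
Because $v$ is increasing, $V\le v(1)$. Hence $G\ge(U-c)_+$ everywhere, with equality where $s\ge1$. The lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{main4}}
For one point and for two antipodal points we have $L\equiv1$ and $U=v_N(s)$, which gives equality. Assume from now on that $N\ge2$.

A convex function is an increasing limit of maxima of finitely many affine functions. Each such maximum is an affine function plus a nonnegative combination of functions $y\mapsto(c-y)_+$. Both $U$ and $v$ have mean zero. By monotone convergence it is therefore enough to prove
\begin{equation}\label{hinge}
\int_{\Sp}(c-U)_+\,d\sigma\ge\int_0^1(c-v)_+\,ds\qquad(c\in\mathbb R).
\end{equation}
As an element of $L^1(\sigma)$, the potential depends continuously on the points, so we may assume that they are distinct.

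If $c\ge v(1)$, the right side of \eqref{hinge} equals $c$ and the left side is at least $c$. Otherwise $c=v(m)$ for some $m\in(0,1)$. Adding an affine function, we may replace $(c-y)_+$ by
\[
\Phi(y)=(c-y)_++m(y-c)=\max\{(m-1)(y-c),\,m(y-c)\}.
\]
Let $\psi(s)=\min(s,m)-ms$. Then $\psi(0)=\psi(1)=0$ and $0\le\psi(s)\le\min\{s,m(1-s)\}$. Moreover $-\psi'$ equals $m-1$ on $(0,m)$ and $m$ on $(m,1)$. Thus
\[
\Phi(y)\ge-\psi'(s)(y-c),\qquad\text{with equality for }y=v(s).
\]
We integrate by parts along a ray. There is no boundary term at $s=0$, because $\psi U=O(s|\log s|)$. We get
\begin{equation}\label{inner}
\int_0^\ell\Phi(U)\,ds\ge\int_0^\ell\psi\,\partial_sU\,ds-\psi(\ell)\,(U(\ell)-c).
\end{equation}
On the rest of the ray we use $\Phi(y)\ge m(y-c)_+$, Lemma \ref{transfer} and $0\le\psi(\ell)\le m(1-\ell)$:
\begin{equation}\label{outer}
\E\int_\ell^L\Phi(U)\,ds\ge\E\big[m(1-\ell)(U(\ell)-c)_+\big]\ge\E\big[\psi(\ell)\,(U(\ell)-c)\big].
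\end{equation}
Average \eqref{inner} over the rays and add \eqref{outer}. The boundary terms cancel, and Lemma \ref{flux} yields
\[
\int_{\Sp}\Phi(U)\,d\sigma\ge\int_0^1\psi\,v'\,ds=-\int_0^1\psi'\,(v-c)\,ds=\int_0^1\Phi(v)\,ds .
\]
This proves \eqref{hinge}. \qed

\subsection{Proof of Theorem \ref{main1}}
Take $\Phi(y)=e^y$ in Theorem \ref{main4}. By \eqref{quot} and \eqref{vN},
\[
\frac{\|P\|^2}{\prod_j\|x-z_j\|^2}\ge\frac{N+1}{e^N}\int_0^1e^{v_N}ds=Ne^{-N}\gamma_N\lambda_N=M_N^{-2}.
\]
For the second claim let $v_\infty(s)=\log s-s+\frac32$. This function is strictly increasing on $(0,1]$, has mean zero, and satisfies $sv_\infty'=1-s$. By \eqref{vN}, $v_N-v_\infty$ is also strictly increasing with mean zero. Convexity and Chebyshev's integral inequality give
\[
\int_0^1e^{v_N}ds\ge\int_0^1e^{v_\infty}ds+\int_0^1e^{v_\infty}(v_N-v_\infty)\,ds>\int_0^1e^{v_\infty}ds .
\]
The last integral equals $e^{3/2}(1-2/e)=A_\circ^{-2}$. \qed

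\begin{obs}
The choice $\Phi(y)=e^{qy}$ gives an explicit lower bound for the mean of $\prod_j|p-x_j|^{2q}$ for every exponent $q$. Letting $q\to\infty$ gives $\max U\ge v_N(1)$, that is,
\[
\max_{p\in\Sp}\prod_{j=1}^N|p-x_j|\ge2^N\Big(1-\frac1N\Big)^{N(N-1)/2}.
\]
\end{obs}

\section{The condition number of polynomials}\label{sec3}

In this section we rescale $P$ so that $\int|P|_N^2d\sigma=1$, and we write $\mu_j=\mun(P,z_j)$. The numbers $\mu_j$ can be read off from the small values of $|P|_N$.

\begin{lem}\label{small}
Let $h\ge0$ be continuous on $\Sp$. If the roots of $P$ are simple, then
\[
\lim_{\varepsilon\to0^+}\frac1\varepsilon\int_{\Sp}\log_+\frac{\varepsilon h}{|P|_N^2}\,d\sigma=\frac1{N(N+1)}\sum_{j=1}^Nh(x_j)\,\mu_j^2 .
\]
If $h$ is positive at a multiple root, the limit is $+\infty$.
\end{lem}

\begin{proof}
Let $s_j=N|p-x_j|^2/4$. Since $\|P\|^2=N+1$, formula \eqref{mu} gives
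\[
\lim_{p\to x_j}\frac{|P|_N^2}{s_j}=\frac{|P'(z_j)|^2}{N(1+|z_j|^2)^{N-2}}=\frac{N+1}{\mu_j^2}.
\]
This limit is zero at a multiple root. Outside fixed small caps around the roots, the integrand vanishes when $\varepsilon$ is small. Under $\sigma$, the variable $s_j$ has density $1/N$. Both claims now follow from $\int_0^\infty\log_+(b/s)\,ds=b$.
\end{proof}

\subsection{Proof of Theorem \ref{main3}}
(1) We may assume that the roots are simple. Put $I=\int e^Ud\sigma$, so that $|P|_N^2=e^U/I$. Inequality \eqref{hinge} with $e^c=\varepsilon I$ reads
\[
\int_{\Sp}\log_+\frac{\varepsilon}{|P|_N^2}\,d\sigma\ge\int_0^1\log_+\big(\varepsilon Ie^{-v_N}\big)\,ds .
\]
Divide by $\varepsilon$ and let $\varepsilon\to0$. Since $e^{v_N(s)}\sim\gamma_Ns$ as $s\to0$, Lemma \ref{small} gives
\[
\frac1{N(N+1)}\sum_j\mu_j^2\ge\frac I{\gamma_N}\ge\frac{N\lambda_N}{N+1}.
\]
The last step uses Theorem \ref{main4} and \eqref{vN}.

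(2) By \eqref{beta}, the rescaled $P$ minimizes $\J$ on $\PN$. Let $Q\in\PN$. The mean of $\log|a+e^{i\theta}b|$ over $\theta$ is $\log\max(|a|,|b|)$, by Jensen's formula. Hence
\begin{align*}
0&\le\frac1{2\pi}\int_0^{2\pi}\J\big(P+\sqrt\varepsilon\,e^{i\theta}Q\big)\,d\theta-\J(P)\\
&=\varepsilon\int_{\Sp}|Q|_N^2\,d\sigma-\int_{\Sp}\log_+\frac{\varepsilon|Q|_N^2}{|P|_N^2}\,d\sigma .
\end{align*}
Fix $j$ and choose $Q=(1+\bar z_jx)^N(1+|z_j|^2)^{-N/2}$. Then $|Q|_N^2=(1-|p-x_j|^2/4)^N$. This function equals $1$ at $x_j$ and has integral $1/(N+1)$.

Divide by $\varepsilon$ and apply Lemma \ref{small}. First, $x_j$ cannot be a multiple root. As $j$ is arbitrary, all roots are simple. The lemma then gives
\[
\frac{\mu_j^2}{N(N+1)}\le\frac1{N+1},
\]
that is, $\mu_j\le\sqrt N$. Extremal polynomials exist by \eqref{quot}, so $\alpha_N\le\sqrt N$. \qed

\begin{obs}
Let $\mathcal E_{\log}=-\sum_{i\ne j}\log|x_i-x_j|$ and $\kappa=\frac12-\log2$. In our notation, the identity in \cite[Lemma 3.6]{E} is
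\[
\mathcal E_{\log}=\kappa N^2-N\log\frac{\sqrt{N(N+1)}}2+\sum_j\log\mu_j-\frac N2\log I .
\]
Since $I>A_\circ^{-2}$, a polynomial with $\mun(P)\le B\sqrt N$ satisfies
\[
\mathcal E_{\log}\le\kappa N^2-\tfrac12N\log N+N\log(2A_\circ B).
\]
This lowers the linear term in Etayo's other main result, \cite[Theorem 1.5]{E}. It applies with $B=1$ to the extremal polynomials of \eqref{KN}.
\end{obs}

\section{Proof of Theorem \ref{main2}}\label{sec4}

We compare $\beta_N$ with a planar problem that does not depend on $N$. For $R\ge1$ let $S_R=[-R,R]^2\subset\C$ and
\[
b(R)=\inf_{f\text{ entire}}\ \frac1{4R^2}\int_{S_R}\Psi\big(|f(w)|^2e^{-|w|^2}\big)\,dA(w).
\]
This is a logarithmic version of Hedenmalm's planar zero packing problem \cite{H}. Below we average over rotations, as B\'etermin and Sandier \cite{BS} do for the energy. We also correct a cutoff with a $\bar\partial$-estimate, as Wennman \cite{W} does for zero packing. The singularity of $\Psi$ at $0$ is handled by a random perturbation, in Lemma \ref{gauss}.

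\subsection{The triangular lattice}

\begin{lem}\label{theta}
The function $b(R)$ is bounded, and $\limsup_{R\to\infty}b(R)\le-2\log A_\triangle$.
\end{lem}

\begin{proof}
Let $\tau=e^{i\pi/3}$, $y=\operatorname{Im}\tau$ and $q=e^{i\pi\tau}$. Jacobi's triple product is
\begin{align*}
\vartheta(\zeta)&=\sum_{n\in\mathbb Z}q^{n^2}e^{2\pi in\zeta}\\
&=\prod_{n\ge1}(1-q^{2n})(1+q^{2n-1}e^{2\pi i\zeta})(1+q^{2n-1}e^{-2\pi i\zeta}).
\end{align*}
The function $\rho(\zeta)=\sqrt{2y}\,|\vartheta(\zeta)|^2e^{-2\pi(\operatorname{Im}\zeta)^2/y}$ has periods $1$ and $\tau$. We compute two means over the fundamental domain $[0,1]\times[-y/2,y/2]$.

By Parseval's identity in $\operatorname{Re}\zeta$, the mean of $\rho$ is
\[
\frac{\sqrt{2y}}y\sum_{n\in\mathbb Z}\int_{-y/2}^{y/2}e^{-2\pi(t+ny)^2/y}\,dt=1 .
\]
For $|\operatorname{Im}\zeta|<y/2$, the product formula shows that the mean of $\log|\vartheta|$ over $\operatorname{Re}\zeta$ is $\sum_n\log|1-q^{2n}|$. So the mean of $\log\rho$ is
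\[
\log\sqrt{2y}-\frac{\pi y}6+2\sum_{n\ge1}\log|1-q^{2n}|=2\log\big(3^{1/8}|\eta(\tau)|\big),
\]
where $\eta$ is Dedekind's function. The classical value $|\eta(\tau)|=3^{1/8}\Gamma(1/3)^{3/2}/(2\pi)$ shows that this equals $2\log A_\triangle$. Hence $\Psi(\rho)$ has mean $-2\log A_\triangle$.

Finally, $f(w)=(2y)^{1/4}e^{w^2/2}\vartheta(w\sqrt{y/\pi})$ is entire and $|f(w)|^2e^{-|w|^2}=\rho(w\sqrt{y/\pi})$. Use this $f$ in the definition of $b(R)$.
\end{proof}

\subsection{From the sphere to the plane and back}

\begin{prop}\label{compare}
For all sufficiently large $R$ and all $N\ge R^4$,
\[
|\beta_N-b(R)|\le C\Big(R^{-1/3}+\frac{R^4}N\Big).
\]
\end{prop}

\begin{proof}
Put $r=R/\sqrt N$ and $T=[-r,r]^2\subset\Sp$. Let $f$ be entire and $g(z)=f(\sqrt Nz)$. For $w=\sqrt Nz\in S_R$,
\[
(1+|z|^2)^{-N}=e^{-|w|^2+O(R^4/N)},\qquad d\sigma(z)=e^{O(R^2/N)}\,\frac{dA(w)}{\pi N}.
\]
We have $1+\Psi(t)=t-\log t\ge\max(1,t/2)$. It follows that $\log(1+\Psi(t))$ is a $2$-Lipschitz function of $\log t$. Therefore, uniformly in $f\not\equiv0$,
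\begin{multline}\label{local}
1+\frac1{\sigma(T)}\int_T\Psi(|g|_N^2)\,d\sigma\\
=e^{O(R^4/N)}\Big(1+\frac1{4R^2}\int_{S_R}\Psi\big(|f|^2e^{-|w|^2}\big)\,dA\Big).
\end{multline}

\emph{Lower bound for $\beta_N$.} Let $P$ minimize $\J$. Average the mean of $\Psi(|P|_N^2)$ over all rotated copies of $T$. The result is $\beta_N$, so on some copy the mean is at most $\beta_N$. By \eqref{rot} we may assume that this copy is $T$. Since $b(R)$ is bounded, \eqref{local} gives $\beta_N\ge b(R)-CR^4/N$.

\emph{Upper bound for $\beta_N$.} Choose $f$ whose mean is within $1/R$ of the infimum $b(R)$. By \eqref{local},
\begin{equation}\label{gT}
\frac1{\sigma(T)}\int_T\Psi(|g|_N^2)\,d\sigma\le b(R)+\frac1R+\frac{CR^4}N,
\qquad\int_T|g|_N^2\,d\sigma\le C\sigma(T).
\end{equation}
The second estimate follows from the first, because $t\le2+2\Psi(t)$.

Put $\varepsilon=R^{-2/5}$. Take a smooth function $0\le\chi\le1$, supported in the interior of $T$, with $\chi=1$ on $(1-\varepsilon)T$ and $|\bar\partial\chi|\le C/(\varepsilon r)$. Lemma \ref{pack} provides $k$ disjoint rotated copies of $T$ that avoid $\infty$ and satisfy
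\[
1-C\sqrt r\le k\sigma(T)\le1 .
\]
Move $\chi g$ to each copy by \eqref{rot}, and let $F$ be the sum of these $k$ functions. Then $F$ is smooth with compact support in $\C$, and $\int|F|_N^2d\sigma\le C$.

The integral $\int|\bar\partial F|_N^2\,dA$ is invariant under \eqref{rot}. On $T$ we have $dA\le C\,d\sigma$. Hence
\[
\int_\C|\bar\partial F|_N^2\,dA=k\int_T|\bar\partial\chi|^2|g|_N^2\,dA\le\frac C{(\varepsilon r)^2}=\frac{CN}{(\varepsilon R)^2}.
\]
By Lemma \ref{dbar} there is $P\in\PN$ with $\int|F-P|_N^2\,d\sigma\le C(\varepsilon R)^{-2}$.

Let $\Psi_\varepsilon(t)=t-1-\log\max(t,\varepsilon)$. For $t,u\ge0$,
\[
|\Psi_\varepsilon(t^2)-\Psi_\varepsilon(u^2)|\le|t-u|\,(t+u+2\varepsilon^{-1/2}).
\]
So Lemma \ref{gauss} and the Cauchy--Schwarz inequality give
\begin{equation}\label{step}
\beta_N\le2\varepsilon+\int_{\Sp}\Psi_\varepsilon(|P|_N^2)\,d\sigma
\le2\varepsilon+\frac C{\varepsilon^{3/2}R}+\int_{\Sp}\Psi_\varepsilon(|F|_N^2)\,d\sigma .
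\end{equation}

It remains to estimate the last integral. We have $\Psi_\varepsilon\le\Psi$, and $\Psi_\varepsilon\le\log(1/\varepsilon)$ on $[0,1]$. Also $\Psi$ is nonnegative and increases on $[1,\infty)$. Thus
\[
\Psi_\varepsilon(\chi^2t)\le\Psi(t)+\log(1/\varepsilon),
\]
and the last term may be dropped where $\chi=1$. Outside the copies of $T$ we have $F=0$. The complement of the copies of $(1-\varepsilon)T$ has measure at most $C(\varepsilon+\sqrt r)$. Consequently
\[
\int_{\Sp}\Psi_\varepsilon(|F|_N^2)\,d\sigma\le\frac1{\sigma(T)}\int_T\Psi(|g|_N^2)\,d\sigma+C(\varepsilon+\sqrt r)\log\frac1\varepsilon .
\]
Here $\sqrt r\le R^{-1/2}$ and $\varepsilon^{-3/2}R^{-1}=R^{-2/5}$. Together with \eqref{gT} and \eqref{step}, this proves the upper bound.
\end{proof}

\subsection{End of the proof}
Let $N$ be large and $N'\ge N$. Apply Proposition \ref{compare} to both degrees with $R=N^{3/13}$. We obtain
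\[
|\beta_{N'}-\beta_N|\le CN^{-1/13}.
\]
So $\beta_N=\beta+O(N^{-1/13})$ for some $\beta$, and $K_N=A+O(N^{-1/13})$ with $A=e^{-\beta/2}$.

Letting $N\to\infty$ in Proposition \ref{compare} shows that $b(R)\to\beta$ as $R\to\infty$. Lemma \ref{theta} then gives $A\ge A_\triangle$, and Theorem \ref{main1} gives $A\le A_\circ$. \qed

\section{Open problems}\label{open}

\subsection{On the value of the limit}
The proof identifies $-2\log A$ with $\lim b(R)$, but it does not evaluate this limit.

\begin{prob}
Is $A=A_\triangle$?
\end{prob}

This is the logarithmic analogue of Hedenmalm's conjecture on planar zero packing \cite{H}. Triangular optimality has recently been proved for two related quantities. One is the Coulomb energy, treated in \cite{OAI} with interval arithmetic. The other is the ratio of the $L^4$ and $L^2$ norms; see \cite{Ch} and the work of Di Fratta and Slastikov discussed there. Both quantities can be written as pair energies, and we have not been able to deduce $A=A_\triangle$ from these results. Our upper bound treats all directions in a Voronoi cell alike. An exact bound would have to take the hexagonal shape of the optimal cell into account.

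\subsection{On the minimal condition number}
Theorem \ref{main3} determines $\alpha_N$ within a factor less than $2$, but its upper bound is not constructive.

\begin{prob}
Does $\alpha_N/\sqrt N$ converge? Can polynomials with $\mun(P)\le\sqrt N$ be constructed explicitly in every degree?
\end{prob}

\section{Auxiliary lemmas}\label{aux}

\begin{lem}\label{gauss}
Let $\varepsilon>0$ and $\Psi_\varepsilon(t)=t-1-\log\max(t,\varepsilon)$. Every $P\in\PN$ satisfies
\[
\beta_N\le2\varepsilon+\int_{\Sp}\Psi_\varepsilon(|P|_N^2)\,d\sigma .
\]
\end{lem}

\begin{proof}
Let $G=\sum_i\xi_i\binom Ni^{1/2}x^i$, where the $\xi_i$ are independent standard complex Gaussians, and write $\mathbf E$ for the expectation. For each $z$, the variable $\xi=G(z)(1+|z|^2)^{-N/2}$ is a standard complex Gaussian. In particular $\mathbf E\log|\xi|^2=-0.577\ldots>-\log2$.

For $a\in\C$ we have $\mathbf E|a+\sqrt{2\varepsilon}\,\xi|^2=|a|^2+2\varepsilon$. Averaging first over the argument of $\xi$ gives
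\[
\mathbf E\log|a+\sqrt{2\varepsilon}\,\xi|^2=\mathbf E\log\max(|a|^2,2\varepsilon|\xi|^2)\ge\log\max(|a|^2,\varepsilon).
\]
Integrate over the sphere and use $\beta_N\le\mathbf E\,\J(P+\sqrt{2\varepsilon}\,G)$.
\end{proof}

\begin{lem}\label{dbar}
If $F$ is smooth with compact support in $\C$, there is $P\in\PN$ such that
\[
\int_{\Sp}|F-P|_N^2\,d\sigma\le\frac CN\int_\C|\bar\partial F|_N^2\,dA .
\]
\end{lem}

\begin{proof}
We use H\"ormander's estimate \cite[Lemma 4.4.1]{Ho}. If $\varphi\in C^2(\C)$ and $\varphi_{z\bar z}>0$, the equation $\bar\partial u=\bar\partial F$ has a solution with
\[
\int_\C|u|^2e^{-\varphi}dA\le2\int_\C|\bar\partial F|^2\,\frac{e^{-\varphi}}{\varphi_{z\bar z}}\,dA .
\]
Take $\varphi=(N+2)\log(1+|z|^2)$, for which $\varphi_{z\bar z}=(N+2)(1+|z|^2)^{-2}$. Then $P=F-u$ is entire and satisfies the stated estimate. Since $\int|P|^2e^{-\varphi}dA<\infty$, it is a polynomial of degree at most $N$.
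\end{proof}

\begin{lem}\label{pack}
For small $r>0$ there are pairwise disjoint rotated copies of $T=[-r,r]^2\subset\Sp$ that avoid the poles and have total measure at least $1-C\sqrt r$.
\end{lem}

\begin{proof}
The surface area of $T$ is $16r^2(1+O(r^2))$. Let $\theta$ be the colatitude and $\phi$ the longitude. Centre a copy of $T$ at a point $(\theta_0,\phi_0)$ with $\sin\theta_0\ge\sqrt r$, with its axes along the meridian and the parallel.

At the centre, the functions $\theta$ and $\phi\sin\theta_0$ have orthonormal gradients. Within distance $O(r)$ of it, their Hessians are $O(r^{-1/2})$. So the copy lies in the rectangle
\[
|\theta-\theta_0|<\frac d2,\qquad|\phi-\phi_0|\sin\theta_0<\frac d2,\qquad\text{where }d=4r(1+C\sqrt r).
\]

Divide the zone $\sin\theta\ge\sqrt r$ into bands of width $d$, and discard the last incomplete band. This leaves out an area $O(r)$. The band centred at $\theta_0$ has area at most $2\pi d\sin\theta_0$, and it contains $\lfloor2\pi\sin\theta_0/d\rfloor$ disjoint rectangles of the above form. Since $d/\sin\theta_0=O(\sqrt r)$, the corresponding copies of $T$ fill a proportion $1-O(\sqrt r)$ of the band.
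\end{proof}

\end{document}
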